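\documentclass[10pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\New}{\mathrm{New}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
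\newcommand{\yo}{\mathsf y}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\tp}{\;\mathsf{sort}}
\newcommand{\gat}{\textsc{gat}}

\title{Dualizable and flat dependently sorted algebraic theories:\\ \emph{a converse to Reedy's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almeida's tensor product allows us to ask of a generalized algebraic theory, as of a module, whether it is dualizable and whether it is flat. We answer both questions.

Up to Morita equivalence, the dualizable theories are the theories of presheaves on finite almost-Reedy categories, a slight enlargement of the class of Reedy categories due to Shulman. The classification holds, without finiteness assumptions, for locally presentable categories with a cofibrantly generated class of cofibrations. It yields a converse to Reedy's theorem. Suppose that $\M^C$ has a model structure for every combinatorial model category $\M$, lying between the projective and injective ones, whose cofibrations are defined by fixed weighted colimits and whose fibrations are defined by fixed weighted limits. Then the Cauchy completion of $C$ is almost-Reedy, and the structure is the Reedy one.

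We also prove that a theory is flat precisely when its models form a Grothendieck topos in which every cofibration is a monomorphism.
\end{abstract}

\tableofcontents

\section{Introduction}

A generalized algebraic theory (\gat) in the sense of Cartmell \cite{Car86} describes a structure by means of operations, equations, and sorts that may depend on elements of other sorts. The models of such a theory form a locally finitely presentable category, but the theory remembers more than that category. Each sort axiom gives a map of models, which freely adjoins one element of that sort, and these maps generate a class of \emph{cofibrations}. Frey \cite{Fre25} showed that the category of models together with this class is the right semantic invariant of a dependently sorted theory.

\subsubsection*{Tensor products of theories}

Freyd's tensor product of equational theories \cite{Fre66} has a counterpart for locally presentable categories \cite{Kel82,Bir84}, and another for such categories equipped with cofibrations \cite{Bar20}. In the latter, the cofibrations of the product are generated by pushout-products. Almeida defined the tensor product of two \gat s by a syntactic algorithm \cite{Alm25} and proved that it is part of a closed symmetric monoidal structure \cite{Alm26a}. He then showed that, on theories without sort equality axioms, it agrees with the semantic one \cite{Alm26b}.

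With the monoidal structure in place, one wants to know which objects behave best with respect to it. For modules these are the dualizable and the flat ones. For locally presentable categories without cofibrations, dualizability is a weak condition, satisfied by every presheaf category (see \cite{BCJ15} for the linear case). Once cofibrations are taken into account it becomes very restrictive, and it turns out to capture a familiar notion from homotopy theory.

\subsubsection*{Reedy categories}

If $C$ is a Reedy category, then $\M^C$ has a model structure for every model category $\M$, by a theorem of Reedy and Kan (see \cite{Hir03}). Its cofibrations are recognized by latching maps, which are weighted colimits, and its fibrations by matching maps, which are weighted limits. The projective structure has such a description only for its fibrations, and the injective structure only for its cofibrations.

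The definition of a Reedy category has been extended several times \cite{Cis06,BM11,Shu15}, and Riehl and Verity \cite{RV14} derived the whole theory from a cell decomposition of the hom-functor. These works give sufficient conditions. The closest to a necessary condition is due to Shulman \cite{Shu15}, who determined the categories whose diagrams can be built by successive gluing steps along a given well-ordering of the objects. This led him to \emph{almost-Reedy categories} (Definition \ref{def:ar}), in which arrows still factor uniquely as ``down, then up'', but the two classes need not be closed under composition. It remained possible that latching and matching conditions could define a model structure with no such ordering behind them.

\subsection*{Contributions of the present work}

A \emph{combinatorial category} is a locally presentable category with a class of cofibrations generated by a set \cite{MR14}. We call it \emph{normal} if it is the closure of its cofibrant objects under colimits. The models of any \gat\ form a normal combinatorial category. Throughout, \gat s have no sort equality axioms, and two of them are \emph{Morita equivalent} if their combinatorial categories of models are equivalent.

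\begin{thmA}
Among normal combinatorial categories, the dualizable ones are, up to equivalence, the categories $\PSh(C)$ with their Reedy cofibrations, where $C$ is a small almost-Reedy category. The dual of $\PSh(C)$ is $\PSh(C^\op)$. A \gat\ is dualizable if and only if it is Morita equivalent to the theory $\bbA_C$ of a finite almost-Reedy category $C$.
\end{thmA}

\begin{thmB}
The following conditions on a small category $C$ are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There are sets $I$ and $J$ of maps in $\PSh(C)$ and in $\Set^C$, respectively, such that for every combinatorial model category $\M$ there is a model structure on $\M^C$ with these properties:
\begin{itemize}
\item the weak equivalences are the pointwise ones;
\item the cofibrations are the maps all of whose $I$-latching maps are cofibrations;
\item the fibrations are the maps all of whose $J$-matching maps are fibrations;
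\item every cofibration is a pointwise cofibration, and every fibration is a pointwise fibration.
\end{itemize}
\item The Cauchy completion of $C$ is equivalent to an almost-Reedy category.
\end{enumerate}
Moreover, any family of model structures as in (i) is the Reedy one for some choice of almost-Reedy category as in (ii).
\end{thmB}

A theory is \emph{flat} if tensoring with it preserves conservative extensions (Definition \ref{def:flat}).

\begin{thmC}
A \gat\ is flat if and only if its category of models is a Grothendieck topos and all of its cofibrations are monomorphisms.
\end{thmC}

That Reedy categories give rise to dual pairs and to model structures is not new: it follows from \cite{RV14} and \cite{Shu15}, and see also \cite{Bar20}. We include the short proofs. To our knowledge, the converse implications in Theorems A and B are new, as is Theorem C. One half of the proof of Theorem C adapts the argument of Bruns--Lakser and Horn--Kimura \cite{BL70,HK71} that injective semilattices are frames. Flatness has been studied for sup-lattices \cite{JT84} and for presentable stable $\infty$-categories \cite{Efi24}. In both settings it is equivalent to dualizability, which is not the case here.

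Two limitations should be noted. Theorem B concerns model structures defined by weights, and it does not exclude other model structures for other shapes. Also, we do not classify dual pairs of combinatorial categories that fail to be normal.

\subsubsection*{A brief overview of the proof of Theorem A}

Dualizability of $\K$ says that the identity functor of $\K$ is a \emph{retract} of a cell complex $B$. The cells of $B$ need not resemble Reedy cells, and the retraction need not respect their order. We proceed as follows.
\begin{enumerate}[label=(\arabic*)]
\item Every element that a cofibration adds, as seen by a cofibration of the dual, lies in a unique cell of $B$. This gives it an ordinal degree and two coordinates.
\item The two ways of mapping the identity functor into $B \circ B$ agree, so taking coordinates is coassociative. As we are dealing with sets, this produces ``grouplike'' elements.
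\item Each grouplike element cuts out an object whose hom-functor is cocontinuous. These objects form a category $C$.
\item Uniqueness of coordinates becomes an Eilenberg--Zilber lemma. It gives the unique factorization in $C$, the equivalence $\K \simeq \PSh(C)$, and the description of the cofibrations.
\end{enumerate}

\subsection*{Organization of the text}

\begin{itemize}
\item In Section \ref{sec:ar} we make dualizability explicit, and construct the dual pair and the theory of an almost-Reedy category.
\item Section \ref{sec:examples} contains examples.
\item Sections \ref{sec:consequences} and \ref{sec:main} prove Theorem A.
\item Sections \ref{sec:reedy} and \ref{sec:flat} prove Theorems B and C, respectively.
\item The appendix collects the standard facts that we use.
\end{itemize}

\section{Almost-Reedy categories and their duals}\label{sec:ar}

\subsection{Dualizability}

\begin{definition}
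A normal combinatorial category $\K$ is \emph{dualizable} if there are a normal combinatorial category $\K'$ and cocontinuous, cofibration-preserving functors $\K' \otimes \K \to \Set$ and $\Set \to \K \otimes \K'$ that satisfy the triangle identities up to isomorphism.

A \gat\ $\bbA$ is \emph{dualizable} if this holds for $\K = \Mod(\bbA)$ and $\K' = \Mod(\bbA')$, for some \gat\ $\bbA'$, with the two functors preserving finitely presentable objects (as functors induced by interpretations do).
\end{definition}

Let $\K^\vee$ be the category of cocontinuous functors $\K \to \Set$, and $\End(\K)$ that of cocontinuous endofunctors of $\K$. Colimits in both are pointwise. For $f:X \to Y$ in $\K$ and $g:F \to G$ in $\K^\vee$, consider the corner map
\[
g \star f : FY \sqcup_{FX} GX \longrightarrow GY .
\]
Elements of its image will be called \emph{old}. The other elements of $GY$ are \emph{new}, and they form a set $\New(f,g)$.

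For $Q \in \K^\vee$ and $W \in \K$, let $Q \cdot W \in \End(\K)$ send $X$ to the coproduct of $QX$ copies of $W$. For $j:P \to Q$ and $i:U \to W$ we have the pushout-product
\[
j \sq i : P \cdot W \sqcup_{P \cdot U} Q \cdot U \longrightarrow Q \cdot W .
\]
We use the same symbol for other pushout-products of copowers.

\begin{lemma}\label{lem:unwind}
Let $\K$ be dualizable, with cofibrations $L = \cof(I)$. Then its dual can be identified with $\K^\vee$, with cofibrations $L' = \cof(J)$, in such a way that:
\begin{enumerate}[label=(D\arabic*)]
\item $g \star f$ is injective for all $f \in L$ and $g \in L'$;
\item in $\End(\K)$, the map $0 \to \Id$ lies in $\cof\{j \sq i \mid i \in I,\ j \in J\}$;
\item $\K$ and $\K^\vee$ are normal.
\end{enumerate}
Conversely, if $\K$ is a presheaf category, any $I$ and $J$ satisfying (D1)--(D3) define a dual pair.
\end{lemma}

\begin{proof}
The tensor product of locally presentable categories is closed. So a dual of $\K$ is equivalent to $\K^\vee$, and the functor $\K^\vee \otimes \K \to \End(\K)$ given by $Q \otimes W \mapsto Q \cdot W$ is an equivalence that takes the coevaluation to $\Id$. Conditions (D1) and (D2) then say that evaluation and coevaluation preserve cofibrations. For $\K = \PSh(C)$ the underlying duality always exists: $\K^\vee \simeq \Set^C$, evaluation is the coend, and $\Id$ corresponds to the hom-functor of $C$.
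\end{proof}

\subsection{Almost-Reedy categories}

Let $C$ be a small category with an ordinal $|c|$, the \emph{degree}, assigned to each object $c$. Define the degree $|u|$ of an arrow $u$ as the least degree of an object through which $u$ factors, so that $|wuv| \le |u|$. Call $u:a \to b$ \emph{ascending} if $|u| = |a|$, and \emph{descending} if $|u| = |b|$.

\begin{definition}\label{def:ar}
$C$ is \emph{almost-Reedy} if identities are ascending (equivalently, descending), and every arrow factors uniquely as a descending arrow followed by an ascending one.
\end{definition}

This is a reformulation of the notion from \cite{Shu15}, and we only use it in the present form. Reedy categories are the case where both classes are closed under composition. If $C$ is almost-Reedy, then so are $C^\op$ and the full subcategories $C_{<\beta}$ of objects of degree less than $\beta$.

\begin{lemma}\label{lem:basic}
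Let $C$ be almost-Reedy.
\begin{enumerate}[label=(\alph*)]
\item The middle object in the canonical factorization of $u$ has degree $|u|$.
\item An arrow that is both ascending and descending is an identity. Isomorphisms are identities, and idempotents split.
\item Composition identifies $\int^{m \in C_{<\beta}} C(m,b) \times C(a,m)$ with the set of arrows $a \to b$ of degree less than $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u = hy$ through an object of degree $|u|$, then $y$ is descending and $h$ is ascending.

(b) If $u:a \to b$ is of both kinds, then $u \circ 1_a$ and $1_b \circ u$ are both canonical factorizations, so $u$ is an identity. An isomorphism is of both kinds. If an idempotent has canonical factorization $hy$, then $|hy| = |h(yh)y| \le |yh|$, so $yh$ is of both kinds.

(c) Represent an element of the coend by a pair $(h,y)$ with $|m|$ as small as possible. Then $y$ is descending and $h$ is ascending, so the pair is determined by $hy$.
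\end{proof}

\subsection{The Reedy cofibrations}

Write $V_m = C(-,m)$ and $H_m = C(m,-)$. Let
\[
i_m : \partial V_m \hookrightarrow V_m, \qquad j_m : \partial H_m \hookrightarrow H_m
\]
be the inclusions of the arrows of degree less than $|m|$. Their complements consist of the descending arrows into $m$ and the ascending arrows out of $m$, respectively. The \emph{Reedy cofibrations} are the classes $L_C = \cof\{i_m\}$ in $\PSh(C)$ and $L'_C = \cof\{j_m\}$ in $\Set^C$.

\begin{lemma}\label{lem:recognition}
Consider presheaves $X \subset Y$ and subsets $E_m \subset Y(m)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each $a$, the map $(m,h,y) \mapsto h \cdot y$, where $h \in E_m$ and $y:a \to m$ is descending, is a bijection onto $Y(a) \setminus X(a)$.
\item If such an element $h \cdot y$ is a restriction of an element of $Y(n)$, then $|m| \le |n|$.
\end{enumerate}
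Then $Y$ is obtained from $X$ by attaching, in order of degree, one copy of $i_m$ for each element of $E_m$.
\end{lemma}

\begin{proof}
Let $Y_\beta \subset Y$ be generated by $X$ and the sets $Y(n)$ with $|n| < \beta$. By (ii), $Y_\beta \setminus X$ consists of the elements $h \cdot y$ with $|m| < \beta$. For $|m| = \beta$, each $h \in E_m$ sends $\partial V_m$ into $Y_\beta$. By (i), these maps together send the complements of the $\partial V_m$ bijectively onto $Y_{\beta+1} \setminus Y_\beta$. So $Y_\beta \to Y_{\beta+1}$ is the required pushout.
\end{proof}

\begin{proposition}\label{prop:dual}
If $C$ is almost-Reedy, then $(\PSh(C),L_C)$ and $(\Set^C,L'_C)$ form a dual pair of normal combinatorial categories.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:recognition} to $\varnothing \subset V_b$, with $E_m$ the set of ascending arrows $m \to b$. It shows that $V_b$ is cofibrant, and that $\partial V_b$ is built from cells of degree less than $|b|$. The same holds for $C^\op$, which gives (D3).

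For (D1), it suffices to consider $j_a \star i_b$. Its domain is a pushout of the two subsets $\{|u| < |a|\}$ and $\{|u| < |b|\}$ of $C(a,b)$, over the coend of $\partial H_a$ and $\partial V_b$. If $u$ lies in both subsets, its canonical factorization is an element of that coend mapping to $u$. Hence the pushout is the union of the two subsets.

For (D2), filter the hom-functor by degree. The map $j_m \sq i_m$ is a monomorphism into the functor $(a,b) \mapsto C(m,b) \times C(a,m)$. Its complement consists of the pairs $(h,y)$ with $h$ ascending and $y$ descending. As $m$ ranges over the objects of degree $\beta$, composition sends these pairs bijectively onto the arrows of degree $\beta$, and sends all other pairs to arrows of smaller degree. So the hom-functor is a cell complex with one cell $j_m \sq i_m$ for each $m$.
\end{proof}

\subsection{The theory of a finite almost-Reedy category}

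\begin{construction}\label{con:theory}
Let $C$ be finite and almost-Reedy. We construct by induction on the degree a \gat\ $\bbA_C$ whose combinatorial category of models is $(\PSh(C),L_C)$.

Suppose that this has been done for $C_{<\beta}$, and let $|m| = \beta$. By Lemma \ref{lem:recognition}, the restriction of $V_m$ to $C_{<\beta}$ is a finite cell complex, so it is the free model on a context $\Gamma_m$. Likewise, for $a \in C_{<\beta}$ the presheaf $V_a$ is the free model on a context $\Delta_a$. Each $u:m \to a$ induces a context morphism $\partial u:\Delta_a \to \Gamma_m$. We add:
\begin{itemize}
\item a sort $\Gamma_m \vdash S_m \tp$;
\item for each $u:m \to a$ with $a \in C_{<\beta}$, an operation $x:\Delta_a \vdash u^*(x):S_m(\partial u(x))$;
\item for each such $u$ and each $w:a \to a'$ in $C_{<\beta}$, the equation $u^*(w^*x) \equiv (wu)^*(x)$.
\end{itemize}
A model is then a presheaf $X$ on $C_{<\beta}$ with, for each $m$ of degree $\beta$, a set $X(m)$ and compatible actions of the arrows between $m$ and $C_{<\beta}$. By Lemma \ref{lem:basic}(b) and (c), these data extend uniquely to a presheaf on $C_{<\beta+1}$. By (c) again, the left Kan extension of $V_m|_{C_{<\beta}}$ to $C$ is $\partial V_m$. So the cofibration associated with $S_m$ is $i_m$.
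\end{construction}

Informally, ascending arrows become dependencies between sorts and descending arrows become operations. Duality exchanges the two.

\section{Examples}\label{sec:examples}

\subsection{The theories of morphisms and of displayed structures}

If $C$ is finite and direct, then $\bbA_C$ has only sort axioms. Its dual $\bbA_{C^\op}$ is Morita equivalent to the theory of $C$-diagrams, with constant sorts and unary operations. For $C = \{0 \to 1\}$ we get the two theories
\[
\mathbb E: \quad \vdash B \tp,\quad x:B \vdash E(x) \tp,
\qquad\qquad
\mathbb I: \quad \vdash S \tp,\quad \vdash T \tp,\quad x:S \vdash \varphi(x):T .
\]
These are the theories used in \cite{Alm25} to define displayed structures and morphisms. They have equivalent categories of models but different cofibrations, and we now see that they are dual to each other.

\subsection{Reflexive graphs}

For $C = \Delta_{\le 1}$, the theory $\bbA_C$ is Morita equivalent to
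\[
\vdash O \tp, \qquad x,y:O \vdash A(x,y) \tp, \qquad x:O \vdash id(x):A(x,x).
\]
Its dual is the theory of families of bipointed sets:
\[
\vdash O \tp, \qquad x:O \vdash E(x) \tp, \qquad x:O \vdash s(x),\, t(x):E(x).
\]

\subsection{An almost-Reedy category that is not Reedy}

Take the commutative square with sides $a \to b \to c$ and $a \to e \to c$, and degrees $|e| < |a| < |b| < |c|$ (compare \cite{Shu15}). It is almost-Reedy. The arrows $a \to b$ and $b \to c$ are ascending, but their composite is not. So the word ``almost'' is needed in Theorem A.

\subsection{Theories that are not dualizable}

For a nontrivial group $G$, the theory of $G$-sets is flat by Theorem C. It is not dualizable, by Theorem A and Lemma \ref{lem:basic}(b). In the same way, condition (i) of Theorem B fails for every category with a nontrivial automorphism, including the generalized Reedy categories of \cite{BM11} that have one. The theories of categories and of abelian groups are not even flat.

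\section{Some consequences of dualizability}\label{sec:consequences}

In this section and the next we fix $\K$, $I$ and $J$ satisfying (D1)--(D3). By (D2) and the small object argument, there are maps
\[
\Id \xrightarrow{\ s\ } B \xrightarrow{\ r\ } \Id, \qquad rs = 1,
\]
where $B = B_\lambda$ is a cell complex in $\End(\K)$. Thus $B_0 = 0$, limit stages are colimits, and $B_\alpha \to B_{\alpha+1}$ is a pushout of $j_\alpha \sq i_\alpha$ for some
\[
i_\alpha:U_\alpha \to W_\alpha \ \text{ in } I, \qquad j_\alpha:P_\alpha \to Q_\alpha \ \text{ in } J .
\]
The cell $\alpha$ assigns to each $q \in Q_\alpha Y$ a map $\chi_\alpha(q):W_\alpha \to BY$. We put $\widehat q = r_Y \circ \chi_\alpha(q):W_\alpha \to Y$. Both constructions are natural: for $h:Y \to Y'$,
\begin{equation}\label{eq:nat}
Bh \circ \chi_\alpha(q) = \chi_\alpha(Q_\alpha h(q)), \qquad h \circ \widehat q = \widehat{Q_\alpha h(q)} .
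\end{equation}

\subsection{Counting new elements}

\begin{lemma}\label{lem:detect}
A map $f$ in $\K$ lies in $L$ if and only if all the maps $j_\alpha \star f$ are injective, and in that case $Bf \in L$. A map $g$ in $\K^\vee$ lies in $L'$ if and only if all the maps $g \star i_\alpha$ are injective.
\end{lemma}

\begin{proof}
Necessity is (D1). For $f:X \to Y$, the map $Bf$ is the transfinite composite of the maps
\[
BX \sqcup_{B_\alpha X} B_\alpha Y \longrightarrow BX \sqcup_{B_{\alpha+1} X} B_{\alpha+1} Y .
\]
Each of these is a pushout of $(j_\alpha \star f) \sq i_\alpha$. If $j_\alpha \star f$ is injective, the latter is a pushout of a coproduct of copies of $i_\alpha$. So $Bf \in L$, and hence its retract $f$ lies in $L$. The same argument applies to $gB:FB \to GB$ for $g:F \to G$.
\end{proof}

From now on, $f:X \to Y$ denotes a map in $L$ and $g:F \to G$ a map in $L'$.

\begin{lemma}\label{lem:count}
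The assignment $(\alpha,q,v) \mapsto G\chi_\alpha(q)(v)$ is a bijection
\[
\coprod_{\alpha < \lambda} \New(f,j_\alpha) \times \New(i_\alpha,g) \longrightarrow \New(Bf,g).
\]
If $q \in Q_\alpha Y$ or $v \in GW_\alpha$ is old, then $G\chi_\alpha(q)(v)$ is either old or comes from a summand of index less than $\alpha$.
\end{lemma}

\begin{proof}
For $\Phi \in \End(\K)$, write $g \star \Phi f$ as $S(\Phi) \to T(\Phi)$. The functors $S$ and $T$ are cocontinuous. The sets $Z_\alpha = S(B) \sqcup_{S(B_\alpha)} T(B_\alpha)$ therefore form a continuous chain from $Z_0 = S(B)$ to $Z_\lambda = T(B)$.

The map $Z_\alpha \to Z_{\alpha+1}$ is a pushout of the corner map of $S \to T$ at $j_\alpha \sq i_\alpha$. That corner map has codomain $T(Q_\alpha \cdot W_\alpha) = Q_\alpha Y \times GW_\alpha$, and it is the pushout-product in $\Set$ of $j_\alpha \star f$ and $g \star i_\alpha$. By (D1) it is an injection with complement $\New(f,j_\alpha) \times \New(i_\alpha,g)$. Both claims follow.
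\end{proof}

\subsection{Coordinates}

Natural transformations send old elements to old elements. Since $rs = 1$, an element $x \in GY$ is new for $(f,g)$ if and only if $Gs_Y(x)$ is new for $(Bf,g)$. By Lemma \ref{lem:count}, each new $x$ thus determines a unique triple $(\alpha,q,v)$, with $q$ and $v$ new, such that
\[
Gs_Y(x) = G\chi_\alpha(q)(v).
\]
We write $x \sim (\alpha;q,v)$ and call $\alpha$ the \emph{degree} of $x$. Applying $r$ gives
\begin{equation}\label{eq:counit}
x \sim (\alpha;q,v) \quad\Longrightarrow\quad x = G\widehat q\,(v).
\end{equation}
The coordinates $q$ and $v$ are themselves new elements, so they have coordinates in turn.

\begin{lemma}\label{lem:coassoc}
If $x \sim (\alpha;q,v)$, then there is $m \in \New(i_\alpha,j_\alpha)$ such that
\[
q \sim (\alpha;q,m), \qquad v \sim (\alpha;m,v), \qquad m \sim (\alpha;m,m).
\]
\end{lemma}

\begin{proof}
Let $v \sim (\beta;m,w)$, with $m \in \New(i_\alpha,j_\beta)$ and $w \in \New(i_\beta,g)$. Naturality of $s$ gives $s_{BY} \circ s_Y = Bs_Y \circ s_Y$. We evaluate $G$ of each side at $x$, using \eqref{eq:nat}. The left side gives
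\[
G\big(s_{BY} \circ \chi_\alpha(q)\big)(v) = G\big(B\chi_\alpha(q) \circ s_{W_\alpha}\big)(v) = G\chi_\beta\big(Q_\beta\chi_\alpha(q)(m)\big)(w).
\]
The right side gives
\[
G\big(Bs_Y \circ \chi_\alpha(q)\big)(v) = G\chi_\alpha\big(Q_\alpha s_Y(q)\big)(v).
\]
The element $Q_\beta\chi_\alpha(q)(m)$ is new for $(Bf,j_\beta)$, by Lemma \ref{lem:count} applied to $(f,j_\beta)$. The element $Q_\alpha s_Y(q)$ is new for $(Bf,j_\alpha)$, because $q$ is new. So we may apply the injectivity in Lemma \ref{lem:count} to the pair $(Bf,g)$, obtaining
\[
\beta = \alpha, \qquad w = v, \qquad Q_\alpha s_Y(q) = Q_\alpha\chi_\alpha(q)(m).
\]
This proves the first two relations.

Now apply those two relations with $v \sim (\alpha;m,v)$ in place of $x$. We get $m'$ with $m \sim (\alpha;m,m')$ and $v \sim (\alpha;m',v)$. Uniqueness of the coordinates of $v$ gives $m' = m$.
\end{proof}

\subsection{Grouplike elements and the Eilenberg--Zilber property}

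\begin{definition}
A \emph{grouplike element} is an ordinal $\alpha < \lambda$ together with $m \in \New(i_\alpha,j_\alpha)$ such that $m \sim (\alpha;m,m)$. We denote it by $m$ and put $|m| = \alpha$.
\end{definition}

When a grouplike element $m$ is under discussion, we omit the index $\alpha = |m|$ from $U$, $W$, $P$, $Q$ and $\chi$. Let $e = \widehat m:W \to W$. By \eqref{eq:counit} we have $Qe(m) = m$, so $e \circ e = \widehat{Qe(m)} = e$. Choose a splitting
\[
W \xrightarrow{\ \pi\ } V_m \xrightarrow{\ \iota\ } W, \qquad \iota\pi = e, \qquad \pi\iota = 1,
\]
and let $H_m = \K(V_m,-)$. For $h:V_m \to Y$, put $q_h = Q(h\pi)(m) \in QY$. Then \eqref{eq:nat} gives $\widehat{q_h} = h\pi e = h\pi$, and so
\begin{equation}\label{eq:retract}
\widehat{q_h} \circ \iota = h .
\end{equation}

\begin{lemma}\label{lem:atoms}
The functor $H_m$ is cocontinuous, and both $V_m \in \K$ and $H_m \in \K^\vee$ are cofibrant.
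\end{lemma}

\begin{proof}
By \eqref{eq:retract}, $H_m$ is a retract of $Q$, so it is cocontinuous.

Consider the objects $Y$ such that every map $V_m \to Y$ factors through a cofibrant object. They include the cofibrant objects, and they are closed under colimits because $H_m$ is cocontinuous. By normality they include $V_m$, which is therefore a retract of a cofibrant object. The same argument applies to $H_m$, since $\K^\vee(H_m,G) = GV_m$ is cocontinuous in $G$.
\end{proof}

Call $h:V_m \to Y$ \emph{nondegenerate} for $f$ if $q_h \in \New(f,j_{|m|})$. Call $y \in GV_m$ \emph{nondegenerate} for $g$ if $G\iota(y) \in \New(i_{|m|},g)$.

\begin{proposition}\label{prop:ez}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The assignment $(m,h,y) \mapsto Gh(y)$ is a bijection from the set of triples with $h$ and $y$ nondegenerate onto $\New(f,g)$. For such a triple, $Gh(y)$ has degree $|m|$.
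\item If $h$ or $y$ is degenerate, then $Gh(y)$ is old or has degree less than $|m|$.
\item The identity of $V_m$ is nondegenerate for $0 \to V_m$ as a map, and for $0 \to H_m$ as an element of $H_mV_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $m$ is grouplike, $Qs_W(m) = Q\chi(m)(m)$. Applying $\widehat{(-)}$ gives $s_W e = \chi(m)e$, and so $s_W\iota = \chi(m)\iota$. For any $h:V_m \to Y$ it follows that
\[
s_Y h = s_Y (h\pi) \iota = B(h\pi)\, s_W \iota = B(h\pi)\,\chi(m)\,\iota = \chi(q_h)\,\iota .
\]
Hence, for any $y \in GV_m$,
\begin{equation}\label{eq:key}
Gs_Y(Gh(y)) = G\chi(q_h)\big(G\iota(y)\big).
\end{equation}
Together with Lemma \ref{lem:count}, this proves (b).

For (a), suppose that $h$ and $y$ are nondegenerate. By \eqref{eq:key}, the element $x = Gh(y)$ is new and $x \sim (|m|;q_h,G\iota(y))$. We also have
\[
Qs_Y(q_h) = QB(h\pi)\big(Qs_W(m)\big) = QB(h\pi)\big(Q\chi(m)(m)\big) = Q\chi(q_h)(m),
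\]
that is, $q_h \sim (|m|;q_h,m)$. So $x$ determines $q_h$ and $G\iota(y)$, and $q_h$ determines $m$. Then $h$ is recovered by \eqref{eq:retract}, and $y$ by applying $G\pi$. This proves injectivity.

For surjectivity, let $x \sim (\alpha;q,v)$ and take $m$ as in Lemma \ref{lem:coassoc}. By \eqref{eq:counit}, $q = Q\widehat q\,(m)$ and $v = Ge(v)$. Put $h = \widehat q \circ \iota$ and $y = G\pi(v)$. Then
\[
q_h = Q(\widehat q\, e)(m) = q, \qquad G\iota(y) = v, \qquad Gh(y) = G(\widehat q\, e)(v) = x .
\]
The first two equalities show that $h$ and $y$ are nondegenerate.

For (c), recall that $m = Q\iota(Q\pi(m))$. If $q_1 = Q\pi(m)$ came from $PV_m$, then $m$ would come from $PW$. If $\iota$ factored through $U$, then $m$ would come from $QU$. Both are impossible, since $m$ is new.
\end{proof}

\begin{corollary}\label{cor:degree}
Let $Y$ and $G$ be cofibrant, and take $f = (0 \to Y)$ and $g = (0 \to G)$, so that every element of $GY$ is new.
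\begin{enumerate}[label=(\alph*)]
\item The degree of $x \in GY$ is the least $|m|$ such that $x = Gh(y)$ for some $h:V_m \to Y$ and $y \in GV_m$.
\item A map $h:V_m \to Y$ is nondegenerate if and only if it does not factor through any $V_n$ with $|n| < |m|$.
\item An element $y \in GV_m$ is nondegenerate if and only if it does not come from any $GV_n$ with $|n| < |m|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Proposition \ref{prop:ez}(a) and (b). For (b), write $h = H_mh(1)$, where $H_m$ is cofibrant and $1$ is nondegenerate. By the proposition, $h$ is nondegenerate exactly when this element has degree $|m|$, and we conclude by (a). For (c), argue in the same way with $y = G1(y)$.
\end{proof}

\section{Dualizability implies the Reedy property}\label{sec:main}

Let $C$ be the category whose objects are the grouplike elements, with $C(a,b) = \K(V_a,V_b)$ and with the degrees defined above.

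\begin{proposition}
$C$ is almost-Reedy.
\end{proposition}

\begin{proof}
Take $Y = V_b$ and $G = H_a$, so that $GY = C(a,b)$. By Corollary \ref{cor:degree}, the nondegenerate maps $V_m \to V_b$ are the ascending arrows $m \to b$, and the nondegenerate elements of $H_aV_m$ are the descending arrows $a \to m$. So Proposition \ref{prop:ez}(a) is the unique factorization, and \ref{prop:ez}(c) says that identities are ascending.
\end{proof}

\begin{proposition}
The functor $N:\K \to \PSh(C)$ given by $NY(m) = \K(V_m,Y)$ is an equivalence.
\end{proposition}

\begin{proof}
$N$ is cocontinuous by Lemma \ref{lem:atoms}. It has a left adjoint, and the unit is invertible on representables, hence everywhere. It remains to consider the counit $\varepsilon_Y:\int^m \K(V_m,Y) \cdot V_m \to Y$. For $G \in \K^\vee$, the map $G\varepsilon_Y$ is
\[
\int^{m} \K(V_m,Y) \times GV_m \longrightarrow GY, \qquad (h,y) \longmapsto Gh(y).
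\]
Suppose that $Y$ and $G$ are cofibrant. If an element of the coend is represented by $(m,h,y)$ with $|m|$ least, then $h$ and $y$ are nondegenerate by Corollary \ref{cor:degree}. So $G\varepsilon_Y$ is bijective by Proposition \ref{prop:ez}(a).

Both sides are cocontinuous in $Y$ and in $G$, so by (D3) the map $G\varepsilon_Y$ is bijective for all $Y$ and $G$. In particular $\varepsilon_Y$ is inverted by every $P_\alpha$ and $Q_\alpha$. By induction it is inverted by every $B_\alpha$, and hence by the retract $\Id$ of $B$.
\end{proof}

We now identify $\K$ with $\PSh(C)$ and $\K^\vee$ with $\Set^C$. The objects $V_m$ and $H_m$ become the representables, in agreement with the notation of Section \ref{sec:ar}.

\begin{proposition}
$L = L_C$ and $L' = L'_C$.
\end{proposition}

\begin{proof}
Let $f:X \to Y$ lie in $L$, and take $g = (0 \to H_a)$. By (D1), the map $X(a) \to Y(a)$ is injective, and $\New(f,g)$ is its complement. Let $E_m$ be the set of maps $V_m \to Y$ that are nondegenerate for $f$. Parts (a) and (b) of Proposition \ref{prop:ez} give conditions (i) and (ii) of Lemma \ref{lem:recognition}. Hence $L \subset L_C$. Taking instead $f = (0 \to V_b)$ and any $g \in L'$, and using Lemma \ref{lem:recognition} for $C^\op$, we get $L' \subset L'_C$.

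Conversely, let $f \in L_C$. Each $j_\alpha$ lies in $L' \subset L'_C$, so $j_\alpha \star f$ is injective by Proposition \ref{prop:dual}. By Lemma \ref{lem:detect}, $f \in L$. The inclusion $L'_C \subset L'$ follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first two statements follow from Lemma \ref{lem:unwind}, Proposition \ref{prop:dual} and the three propositions above.

If $\bbA$ is a dualizable \gat, then $\Mod(\bbA) \simeq (\PSh(C),L_C)$. Evaluation preserves finitely presentable objects, so the sets $C(a,b)$ are finite. Coevaluation does too, so the hom-functor is finitely generated. Thus every object of $C$ is a retract of one of finitely many objects. These have finitely many idempotents, and isomorphic objects of $C$ are equal, so $C$ is finite. By Construction \ref{con:theory}, $\bbA$ is Morita equivalent to $\bbA_C$.

Conversely, let $C$ be finite. The finitely presentable objects of the categories involved are the finite ones, and evaluation and coevaluation preserve them. So $\bbA_C$ is dualizable, with dual $\bbA_{C^\op}$.
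\end{proof}

\section{Latching and matching conditions on diagrams}\label{sec:reedy}

Let $C$ be a small category and $\M$ a locally presentable category. For $X \in \M^C$, write $W \otimes X$ for its colimit weighted by $W \in \PSh(C)$, and $\{Q,X\}$ for its limit weighted by $Q \in \Set^C$. Given $f:X \to Y$ in $\M^C$, $i:U \to W$ in $\PSh(C)$ and $j:P \to Q$ in $\Set^C$, the \emph{$i$-latching map} and the \emph{$j$-matching map} of $f$ are
\[
f \star i : U \otimes Y \sqcup_{U \otimes X} W \otimes X \longrightarrow W \otimes Y,
\qquad
\{Q,X\} \longrightarrow \{P,X\} \times_{\{P,Y\}} \{Q,Y\}.
\]
For $\M = \Set$ the first is the map $f \star i$ of Section \ref{sec:ar}. By adjunction, the $j$-matching map of $f$ has the right lifting property against a map $l$ if and only if $f$ has it against $j \sq l$. When $C$ is almost-Reedy, the \emph{Reedy structure} is the one defined by the maps $i_m$ and $j_m$.

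\begin{proof}[Proof of Theorem B]
(i) $\Rightarrow$ (ii). Any combinatorial category is a combinatorial model category in which all maps are weak equivalences. For such an $\M$, hypothesis (i) says that the cofibrations and fibrations of $\M^C$ form a weak factorization system. By the description of the fibrations, the cofibrations of $\M^C$ are generated by the maps $j \sq l$, with $j \in J$ and $l$ a generating cofibration of $\M$. We use two test cases.

First take $\M = \Set$, with the injections as cofibrations. The cofibrations of $\Set^C$ are then $\cof(J)$, and their $I$-latching maps are injective. This is (D1). Fibrations are pointwise surjective, so the representables of $\Set^C$ are cofibrant.

Next take $\M = \PSh(C)$ with cofibrations $\cof(I)$, and let $V \in \M^C$ be the Yoneda embedding. The $i$-latching map of $0 \to V$ is $i$ itself, so $V$ is cofibrant. Under $\M^C \simeq \End(\PSh(C))$, this is (D2). Since $V$ is pointwise cofibrant, the representables of $\PSh(C)$ are cofibrant, which completes (D3).

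By Section \ref{sec:main}, there are an almost-Reedy category $C'$ and an equivalence $\PSh(C) \simeq \PSh(C')$ under which $\cof(I) = L_{C'}$ and $\cof(J) = L'_{C'}$. Idempotents split in $C'$, so it is a Cauchy completion of $C$. The class of maps whose $I$-latching maps are cofibrations depends only on $\cof(I)$, and similarly for $J$. So for every $\M$, the given structure on $\M^C \simeq \M^{C'}$ is the Reedy one.

(ii) $\Rightarrow$ (i). We follow \cite{RV14}, and may assume that $C$ is almost-Reedy. Let $\Lambda$ be the class of cofibrations of $\M$, or that of trivial cofibrations. We claim that $f$ lies in the class generated by the maps $j_m \sq l$, for $l \in \Lambda$, if and only if all the maps $f \star i_m$ lie in $\Lambda$. In one direction, $(j_m \sq l) \star i_n$ is $(j_m \star i_n) \sq l$, which lies in $\Lambda$ by (D1). In the other, the cell decomposition of the hom-functor in Proposition \ref{prop:dual} exhibits $f$ as a transfinite composite of pushouts of the maps $j_m \sq (f \star i_m)$.

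We thus have two weak factorization systems on $\M^C$, described by latching and matching maps. Representables are cofibrant, so each of the four classes is contained in its pointwise counterpart. Suppose that $f$ is a Reedy cofibration and a pointwise weak equivalence. Since $\partial V_m$ is built from cells of degree less than $|m|$, we may assume inductively that $\partial V_m \otimes f$ is a trivial cofibration. Then $f \star i_m$ is a weak equivalence by two-out-of-three. The dual argument applies to fibrations, so the two systems form a model structure.
\end{proof}

Here is a concrete consequence.

\begin{corollary}
The model structures $(\M^D_{\mathrm{inj}})^C_{\mathrm{proj}}$ and $(\M^C_{\mathrm{proj}})^D_{\mathrm{inj}}$ on $\M^{C \times D}$ agree for all combinatorial $\M$ and all small $D$ if and only if $C$ is equivalent to a direct category.
\end{corollary}

\begin{proof}
If $C$ is direct, projective cofibrations are detected by latching maps, which are computed pointwise in $D$.

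Conversely, take $\M = \Set$ as above and $D = C^\op$. The hom-functor is cofibrant in the second structure, hence in the first. So (D1)--(D3) hold with $L$ the monomorphisms and $L'$ the projective cofibrations. The latter are coproduct inclusions. Hence in the resulting almost-Reedy category $C'$ each $\partial H_m$ is a summand of $H_m$ not containing the identity, and so it is empty. Every arrow of $C'$ is then ascending, so $C'$ is direct. Finally, $C$ is equivalent to a full subcategory of $C'$.
\end{proof}

\section{Flat theories}\label{sec:flat}

We describe the theories being tensored by their clans (see the appendix). Call a morphism of small clans $\phi:\B \to \B'$ a \emph{conservative extension} if it is full and faithful. For an extension of \gat s, this means that no new terms or equalities appear in old contexts and sorts. For a combinatorial category $\K$, restriction $\phi^*:\Mod(\B',\K) \to \Mod(\B,\K)$ has a left adjoint $\phi_!$.

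\begin{definition}\label{def:flat}
$\K$ is \emph{flat} if, for every conservative extension $\phi$, the unit $M \to \phi^*\phi_!M$ is invertible at every cofibrant $M \in \Mod(\B,\K)$. A \gat\ $\bbA$ is \emph{flat} if $\Mod(\bbA)$ is.
\end{definition}

Since contexts correspond to cofibrant models, this is the semantic form of asking that $\bbA \otimes \bbB \to \bbA \otimes \bbB'$ be conservative whenever $\bbB \to \bbB'$ is. Theorem C is a special case of the next two propositions.

\begin{proposition}
Let $\K$ be a flat normal combinatorial category whose generating cofibrations have cofibrant domains. Then $\K$ is a Grothendieck topos, and its cofibrations are monomorphisms.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\B$ be finitely complete, with all maps as display maps. For $X \in \K$ cofibrant and $\Gamma \in \B$, the maps
\[
0 \to X \otimes \yo\Gamma, \qquad X \otimes \yo(\Gamma \times \Gamma) \to X \otimes \yo\Gamma
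\]
are cofibrations in $\Mod(\B,\K)$. If $M \to M'$ lifts against both, then $\K(X,M\Gamma) \to \K(X,M'\Gamma)$ is bijective. By normality, a map that lifts against all cofibrations is therefore invertible, so every model is cofibrant. By flatness, every left exact functor $\B \to \K$ extends, up to isomorphism, along every full and faithful left exact functor $\B \to \B'$ of small categories.

\emph{Step 2.} Regard $\K$ as a reflective subcategory of $\PSh(\mathcal G)$, where $\mathcal G \subset \K$ is small and dense, and let $a$ be the reflector. Given a finite diagram in $\PSh(\mathcal G)$, choose a small full subcategory $\B'$ that contains the diagram and the representables, and is closed under finite limits and under $a$. Let $\B = \B' \cap \K$. By Step 1, the inclusion $\B \to \K$ extends to a left exact functor $T:\B' \to \K$. For $P \in \B'$ we have natural maps
\[
aP = \operatorname*{colim}_{G \to P} G \cong \operatorname*{colim}_{G \to P} TG \longrightarrow TP \longrightarrow T(aP) \cong aP,
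\]
where $G$ ranges over $\mathcal G$ and the colimits are taken in $\K$. The composite is the identity, as one checks on each $G \to P$. So $a|_{\B'}$ is a retract of a left exact functor, and it preserves the given limit. Hence $a$ is left exact and $\K$ is a Grothendieck topos.

\emph{Step 3.} Let $\B$ be the clan of the theory $\mathbb I$ from Section \ref{sec:examples}, so that $\Mod(\B,\K)$ is the arrow category of $\K$. The map $\varphi:S \to T$ is monic in $\B$, since all terms of sort $S$ are variables and $\varphi$ identifies no two of them. Let $\B'$ be the closure of $\B$ under finite limits in $\PSh(\B)$, with all maps as display maps. The inclusion $\phi$ is a conservative extension, and $\varphi$ is still monic in $\B'$. So every arrow of the form $\phi^*M'$ is monic.

A cofibration $f:X \to Y$ with $X$ cofibrant is a cofibrant object of $\Mod(\B,\K)$: it is obtained from $X \otimes \yo S$ by a pushout of $f \otimes \yo T$. By flatness, $f$ is monic. In a topos, monomorphisms are closed under pushouts, transfinite composites and retracts, so all cofibrations are monic.
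\end{proof}

\begin{proposition}
If $\K$ is a Grothendieck topos and its cofibrations are monomorphisms, then $\K$ is flat.
\end{proposition}

\begin{proof}
Fix a conservative extension $\phi:\B \to \B'$, and call a model \emph{good} if its unit is invertible. Retracts of good models are good.

For a geometric morphism $p$, postcomposition with $p^*$ and with $p_*$ gives an adjunction between categories of models, and both functors commute with $\phi^*$. It follows that $p^*$ sends $X \otimes \yo\Gamma$ to $p^*X \otimes \yo\Gamma$, and sends the unit at $M$ to the unit at $p^*M$. In particular $p^*$ preserves good models, and a jointly conservative family of inverse image functors detects them.

\emph{Step 1: sets.} The model $\yo\Gamma$ is good, because $\phi_!\yo\Gamma = \yo\phi\Gamma$ and $\phi$ is full and faithful. Since $\phi^*$ preserves filtered colimits, filtered colimits of representables are good.

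Every cell complex is such a colimit. Indeed, this class contains the initial model and is closed under filtered colimits. If $M = \operatorname{colim} \yo\Delta_k$ and $\Gamma' \to \Gamma$ is a display map, an attaching map $\yo\Gamma \to M$ factors through some stage. The pushout is then the filtered colimit of the models $\yo(\Delta_k \times_\Gamma \Gamma')$ over the later stages.

\emph{Step 2: Boolean toposes.} Let $\K = \Sh(\Omega)$ for a complete Boolean algebra $\Omega$, with all monomorphisms as cofibrations. These are generated by the maps $0 \to u$ with $u \in \Omega$. So it suffices to consider a cell complex $M$ with cells $u \otimes (\yo\Gamma \to \yo\Gamma')$. We show by induction along the cells that $M$ is the sheafification of a cell complex $M^0$ of the same form in $\Mod(\B,\PSh(\Omega))$.

At limit stages we take colimits. At a successor stage, the attaching map is a section over $u$ of the sheafification of $M^0\Gamma$. There is a partition $u = \bigvee u_k$ on whose parts this section comes from sections of $M^0\Gamma$. Attach to $M^0$ one cell along each of these. As $u = \coprod u_k$ in $\Sh(\Omega)$, the sheafification of the result is the next stage of $M$.

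Evaluation at any element of $\Omega$ sends $M^0$ to a cell complex of models in $\Set$. So $M^0$ is good by Step 1, and hence so is $M$.

\emph{Step 3.} By Barr's theorem \cite{Bar74}, there is a geometric morphism $p:\Sh(\Omega) \to \K$ with $p^*$ conservative. Since $p^*$ preserves monomorphisms, it sends cofibrant models to cofibrant models. We conclude by Step 2.
\end{proof}

\appendix
\section{An overview of combinatorial categories}

\subsection*{Cofibrations}

For a set $I$ of maps in a locally presentable category, $\cof(I)$ is the class of retracts of transfinite composites of pushouts of maps in $I$. It is the left class of a weak factorization system. An object $X$ is cofibrant if $0 \to X$ lies in $\cof(I)$. If a functor of two variables is cocontinuous in each, then to check that its corner maps send pairs of cofibrations to cofibrations it suffices to consider generators; see \cite{RV14}.

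\subsection*{The tensor product}

For locally presentable $\K_1$ and $\K_2$, the category $\K_1 \otimes \K_2$ receives the universal functor from $\K_1 \times \K_2$ that is cocontinuous in each variable. This is a closed symmetric monoidal structure with unit $\Set$, whose internal homs are the categories of cocontinuous functors \cite{Kel82,Bir84}. If the factors are combinatorial, the cofibrations of $\K_1 \otimes \K_2$ are generated by the pushout-products of generating cofibrations, and those of the unit are the injections \cite{Bar20}.

\subsection*{Models of theories}

A \emph{clan} is a category with a terminal object and a class of \emph{display maps}. This class contains the isomorphisms and the maps to the terminal object, it is closed under composition, and pullbacks of its members exist and belong to it. Morphisms of clans preserve the terminal object, display maps and their pullbacks. The contexts of a \gat\ form a clan, and so does any finitely complete category.

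For a small clan $\B$, let $\Mod(\B,\K)$ be the category of functors $\B \to \K$ that preserve the terminal object and pullbacks of display maps. The representables $\yo\Gamma = \B(\Gamma,-)$ are dense in $\Mod(\B) = \Mod(\B,\Set)$, and the cofibrations are generated by the maps $\yo\Gamma \to \yo\Gamma'$ for display maps $\Gamma' \to \Gamma$ \cite{Fre25}. Thus $\Mod(\B)$ is normal, and its generating cofibrations have cofibrant domains. We have $\Mod(\B) \otimes \K \simeq \Mod(\B,\K)$, where $X \otimes \yo\Gamma$ represents the functor $M \mapsto \K(X,M\Gamma)$.

For \gat s without sort equality axioms, $\Mod(\bbA \otimes \bbB) \simeq \Mod(\bbA) \otimes \Mod(\bbB)$ as combinatorial categories \cite{Alm26b}. We use this only to interpret our results as statements about the syntactic tensor product of \cite{Alm25}.

\end{document}
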